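\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\noindent{\bf\large Area and side lengths suffice to force a syzygy.}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.}
Montgomery proved that at zero angular momentum and negative energy, three
gravitating bodies must become collinear unless they follow Lagrange's
homothety solution. We give a short elementary proof, valid for all masses.
It rests on the fact that the square root of the triangle's area and the root
of the sum of its squared sides obey the same oscillator inequality, in
opposite directions.}

\bigskip

Three point masses $m_1,m_2,m_3>0$ move under Newtonian attraction, in the
plane or in space, with their center of mass fixed at the origin. An instant
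at which they lie on a line is called a \emph{syzygy}.

\begin{thm}[Montgomery \cite{Mont2}]\label{thm:main}
A solution with zero angular momentum and negative energy which has no syzygy
is the Lagrange homothety solution.
\end{thm}

The conventions are those of \cite{Mont2}. They rest on a classical theorem of
Painlev\'e and Sundman \cite[Chapter 1]{SM}: if a collision-free three-body
solution ceases to exist at a finite time, then the positions converge, either
to a binary collision or to a triple collision. One continues solutions
through binary collisions, which are regarded as syzygies, and stops them at
triple collision, which is not. So a solution without syzygies is smooth on
its maximal interval $(a,b)$, and \emph{each finite endpoint of $(a,b)$ is a
triple collision}. This is the only result we quote without proof.

The Lagrange homothety solution is obtained by releasing an equilateral
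triangle from rest and following it in both time directions. The triangle
keeps its shape, does not turn, and collapses to a point at either end. Given
the masses and the energy, this solution is unique up to isometries and time
translation.

Montgomery first treated bounded solutions which avoid triple collision
\cite{Mont1}, by means of a differential equation on the shape sphere.
Fujiwara, Fukuda, Kameyama, Ozaki and Yamada \cite{FFKOY} gave another proof
for bounded solutions. The full theorem was reached in \cite{Mont2}, using
estimates for escaping and oscillatory motions together with the asymptotics
and stable manifolds of triple collision. Moeckel, Montgomery and Venturelli
\cite{MMV} rederived it in reduced, blown-up coordinates.

The closest work to ours, and the simplest we know, is that of Tsygvintsev
\cite[Theorem 2.1]{Tsy}. He applies Sturm comparison to the square root of the
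area, and finds a syzygy in every collision-free time interval of a certain
explicit length. This disposes of the unbounded solutions. It does not cover
solutions which run from triple collision to triple collision in a shorter
time, and so it does not single out Lagrange's among them.

Inequality \eqref{eq:area} below and the first step of our proof are
Tsygvintsev's, although we replace his matrix computation by a short geometric
argument. What we add is the opposite inequality \eqref{eq:sides}, with the
\emph{same} frequency, and the observation that triple collision lies
infinitely far away in the time variable suited to comparing the two. These
finish the proof with no reduction to the shape sphere and no information
about the shape of the triangle near collision.

\heading{Motivation.}
Suppose that two positive functions satisfy $\ddot u\le-\omega^2u$ and
$\ddot\rho\ge-\omega^2\rho$. As in Sturm's classical comparison argument, the
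ratio $u/\rho$ is then a concave function of $\sigma=\int dt/\rho^2$. If
$\sigma$ runs over the whole real line, the ratio must be constant and both
inequalities must be equalities. So we look for a pair $u,\rho$ for which
equality forces the triangle to be equilateral.

\heading{Proof.}
Consider a solution with no syzygy, with angular momentum $J=0$ and energy
$H<0$, on its maximal interval $(a,b)$. The motion is planar (see the
appendix). Write $x_1,x_2,x_3\in\mathbb R^2$ for the positions, and
\[
e_1=x_3-x_2,\qquad e_2=x_1-x_3,\qquad e_3=x_2-x_1,\qquad r_k=|e_k|
\]
for the sides and their lengths. Twice the signed area is
\[
\Delta=e_1\wedge e_2=e_2\wedge e_3=e_3\wedge e_1 .
\]
It never vanishes, and we orient the plane so that $\Delta>0$. Put
\[
u=\sqrt\Delta,\qquad \rho=\sqrt{r_1^2+r_2^2+r_3^2},
\]
\[
\omega^2=\frac12\sum_{\rm cyc}m_1\bigl(r_2^{-3}+r_3^{-3}\bigr),\qquad
D=\sum_{\rm cyc}m_1\bigl(r_3^2-r_2^2\bigr)\bigl(r_2^{-3}-r_3^{-3}\bigr),
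\]
where the sums run over the cyclic permutations of $1,2,3$. The two brackets
in each term of $D$ have the same sign. Hence $D\ge0$, with equality only for
an equilateral triangle.

\begin{prop}\label{prop:ineq}
Along the solution,
\begin{align}
\ddot u&\le-\omega^2u, \label{eq:area}\\
\ddot\rho&\ge-\omega^2\rho+D/\rho. \label{eq:sides}
\end{align}
\end{prop}

We deduce the theorem first and prove the two inequalities afterwards. As
usual, set
\[
I=\sum m_i|x_i|^2,\qquad K=\sum m_i|\dot x_i|^2,\qquad
U=\sum_{\rm cyc}\frac{m_2m_3}{r_1},
\]
so that $H=K/2-U$.

\heading{The lifetime is finite.}
Since $U\ge|H|$, the shortest side is at most
$(m_1m_2+m_2m_3+m_3m_1)/|H|$. Therefore $\omega\ge\omega_0$ for some constant
$\omega_0>0$. If $(a,b)$ contained an interval $[t_0,t_1]$ of length
$\pi/\omega_0$, then \eqref{eq:area} and two integrations by parts would give
\[
0\ \ge\ \int_{t_0}^{t_1}(\ddot u+\omega_0^2u)\sin\bigl(\omega_0(t-t_0)\bigr)\,dt
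\ =\ \omega_0\bigl(u(t_0)+u(t_1)\bigr)\ >\ 0 .
\]
So $a$ and $b$ are finite. Both are then triple collisions, which means that
$I\to0$ at both ends.

\heading{The lifetime is infinite in $\sigma$.}
Newton's equations give the Lagrange--Jacobi identity $\ddot I=2K-2U=K+2H$.
Thus $I-|H|(t-a)(b-t)$ has second derivative $K\ge0$. Being convex and tending
to zero at both ends, this function is nonpositive. Since
$\rho^2\le3\sum|x_i|^2\le 3I/\min m_i$, there is a constant $C$ with
\begin{equation}\label{eq:parabola}
\rho^2\le C\,(t-a)(b-t).
\end{equation}
Consequently $\sigma=\int dt/\rho^2$ diverges at both ends, and maps $(a,b)$
diffeomorphically onto $\mathbb R$.

\heading{The solution is Lagrange's.}
Let $y=u/\rho$. Then $dy/d\sigma=\rho\dot u-u\dot\rho$, and by
Proposition~\ref{prop:ineq},
\begin{equation}\label{eq:concave}
\frac{d^2y}{d\sigma^2}=\rho^2\,(\rho\ddot u-u\ddot\rho)\ \le\ -\rho\,u\,D\ \le\ 0 .
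\end{equation}
A positive concave function on $\mathbb R$ is constant. Hence $D\equiv0$, and
the triangle is equilateral at all times.

Identify the plane with $\mathbb C$ and fix $t_0\in(a,b)$. The triangles are
all directly similar and share their center of mass, so
$x_i(t)=\lambda(t)x_i(t_0)$ for a nowhere zero function $\lambda$. Now
$0=J=I(t_0)\operatorname{Im}(\bar\lambda\dot\lambda)$, so $\lambda$ has
constant argument and the motion is a homothety. At the instant when $I$ is
largest the bodies are at rest. This is the Lagrange homothety solution.

\smallskip
QED (for the theorem, given the proposition).

\heading{Proving the area inequality \eqref{eq:area}.}
Subtracting Newton's equations in pairs gives the well-known symmetric form
\cite{BL}
\begin{equation}\label{eq:newton}
\ddot e_k=m_k\Bigl(\frac{e_1}{r_1^3}+\frac{e_2}{r_2^3}+\frac{e_3}{r_3^3}\Bigr)
-(m_1+m_2+m_3)\frac{e_k}{r_k^3}.
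\end{equation}
From it we read off
\[
\ddot e_1\wedge e_2=-\Bigl(\frac{m_2+m_3}{r_1^3}+\frac{m_1}{r_3^3}\Bigr)\Delta,
\qquad
e_1\wedge\ddot e_2=-\Bigl(\frac{m_1+m_3}{r_2^3}+\frac{m_2}{r_3^3}\Bigr)\Delta,
\]
and so $\ddot\Delta=-2\omega^2\Delta+2\,\dot e_1\wedge\dot e_2$.

Fix an instant. The bodies are not collinear and $\sum m_ix_i=0$, so any two
of the $x_i$ form a basis of the plane. Let $B$ be the linear map with
$Bx_1=\dot x_1$ and $Bx_2=\dot x_2$. Since $\sum m_i\dot x_i=0$, we also have
$Bx_3=\dot x_3$. Thus $\dot e_k=Be_k$, whence
\[
\dot\Delta=(\tr B)\,\Delta,\qquad \dot e_1\wedge\dot e_2=(\det B)\,\Delta .
\]

The eigenvalues of $B$ are real. Otherwise $x\wedge Bx$ would have no zero on
the connected set $\mathbb R^2\setminus\{0\}$, and so would have constant sign
there. All three bodies would then be turning the same way about the origin,
contrary to $J=\sum m_i\,x_i\wedge Bx_i=0$. Therefore
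$(\tr B)^2\ge4\det B$, and
\[
\frac{\ddot u}{u}=\frac{\ddot\Delta}{2\Delta}-\frac{\dot\Delta^2}{4\Delta^2}
=-\omega^2+\det B-\frac{(\tr B)^2}{4}\ \le\ -\omega^2 .
\]

\heading{Proving the side inequality \eqref{eq:sides}.}
Differentiating $\rho^2=\sum|e_k|^2$ twice, and using the Cauchy--Schwarz
inequality $\dot\rho^2\le\sum|\dot e_k|^2$, we get
\[
\rho\ddot\rho=\sum|\dot e_k|^2-\dot\rho^2+\sum e_k\cdot\ddot e_k
\ \ge\ \sum e_k\cdot\ddot e_k .
\]
Substitute \eqref{eq:newton} and collect the coefficient of each mass:
\[
\sum e_k\cdot\ddot e_k=\sum_{\rm cyc}m_1
\Bigl(\frac{e_1\cdot e_2-r_2^2}{r_2^3}+\frac{e_1\cdot e_3-r_3^2}{r_3^3}\Bigr).
\]
By the law of cosines, $e_1\cdot e_2=r_3^2-\rho^2/2$ and
$e_1\cdot e_3=r_2^2-\rho^2/2$. The coefficient of $m_1$ is therefore
\[
-\frac{\rho^2}{2}\bigl(r_2^{-3}+r_3^{-3}\bigr)
+\bigl(r_3^2-r_2^2\bigr)\bigl(r_2^{-3}-r_3^{-3}\bigr),
\]
and the sum equals $-\omega^2\rho^2+D$.

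\smallskip
QED (for the proposition).

\heading{Remark.}
Several of our quantities have appeared before. The height function of
\cite{Mont1,Mont2} is $z=2\sqrt3\,y^2$, so \eqref{eq:concave} is a relative of
Montgomery's differential equation for $z$. Up to a bounded factor, $d\sigma$
is the time change he uses in \cite{Mont2} for unbounded solutions, whereas we
use it at triple collision. The sum $D$ occurs in
\cite[Proposition 4]{MMV}, following \cite{Mont1}, in the derivative of the
potential along meridians of the shape sphere. The formula for $\ddot\Delta$
is in \cite{FFKOY} and \cite{Tsy}. The map $B$ is a form of Tsygvintsev's
Riccati matrix, and is viewed as a linear velocity field in \cite{LOSQ}.

\heading{Discussion. Open questions.}
Little about Newton's exponent was used. For the potential
$U=\sum_{\rm cyc}m_2m_3\,r_1^{-\alpha}$ with $0<\alpha\le2$, replace each
$r_k^{-3}$ by $\alpha r_k^{-\alpha-2}$. Proposition~\ref{prop:ineq} keeps its
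proof, and $\ddot I=(2-\alpha)K+2\alpha H\ge2\alpha H$ still leads to
\eqref{eq:parabola}. So for these potentials too, when $J=0$ and $H<0$, an arc
without syzygies has bounded duration, and one which joins triple collision to
triple collision is an equilateral homothety.

Our bound $\pi/\omega_0$ on the duration of such an arc comes from the crude
estimate $U\ge|H|$, as does the better one in \cite{Tsy}. What is the best
bound, for given masses and energy? Is it the lifetime of Lagrange's solution?
The argument above does not decide this.

\section*{Appendix: The motion is planar.}

We recall this standard fact for solutions given in $\mathbb R^3$. At a
noncollinear instant the bodies span a plane, which contains the origin. Let
$w_i$ be the components of the velocities normal to it. Zero linear momentum
gives $\sum m_iw_i=0$. The vanishing of the part of $J$ lying in the plane
gives $\sum m_iw_ix_i=0$. Three noncollinear points are affinely independent,
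so every $w_i$ is zero. By uniqueness of solutions, the bodies remain in this
plane throughout $(a,b)$.

\begin{thebibliography}{9}

\bibitem{BL} R.~Broucke and H.~Lass,
\emph{A note on relative motion in the general three-body problem},
Celestial Mech. {\bf 8} (1973), 5--10.

\bibitem{FFKOY} T.~Fujiwara, H.~Fukuda, A.~Kameyama, H.~Ozaki and M.~Yamada,
\emph{Synchronised similar triangles for three-body orbit with zero angular
momentum}, J. Phys. A {\bf 37} (2004); arXiv:math-ph/0404056.

\bibitem{LOSQ} M.~Link, L.~Osburg, M.~Scholz and M.~Quaschner,
\emph{Dropping three bodies: moment of inertia and side ordering},
arXiv:2611.41774.

\bibitem{MMV} R.~Moeckel, R.~Montgomery and A.~Venturelli,
\emph{From brake to syzygy},
Arch. Ration. Mech. Anal. {\bf 204} (2012), 1009--1060; arXiv:1109.1089.

\bibitem{Mont1} R.~Montgomery,
\emph{Infinitely many syzygies},
Arch. Ration. Mech. Anal. {\bf 164} (2002), 311--340; arXiv:math/0110300.

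\bibitem{Mont2} R.~Montgomery,
\emph{The only syzygy-free solution is Lagrange's}, arXiv:math/0601269.
Published as \emph{The zero angular momentum, three-body problem: all but one
solution has syzygies}, Ergodic Theory Dynam. Systems {\bf 27} (2007),
1933--1946.

\bibitem{SM} C.~L.~Siegel and J.~K.~Moser,
\emph{Lectures on Celestial Mechanics}, Springer, 1971.

\bibitem{Tsy} A.~Tsygvintsev,
\emph{On some collinear configurations in the planar three-body problem},
Nonlinearity {\bf 36} (2023); arXiv:2211.02512.

\end{thebibliography}

\end{document}
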